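\documentclass[12pt,tightenlines,eqsecnum,aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{result}{Result}
\newcommand{\Hp}{H_{\rm P}}
\newcommand{\Tp}{T_{\rm P}}
\newcommand{\Vp}{V_{\rm P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ind}{{\bf 1}}

\begin{document}

\title{Exact Galileo Symmetries in Polymer Particle Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galileo symmetries are known to hold approximately at low energy in the polymer particle representation. We show that they can hold exactly, with interactions and at finite fundamental length $\mu_0$. For every nonnegative potential and every energy below $\pi^2\hbar^2/2m\mu_0^2$, we construct a polymer Hamiltonian that is unitarily equivalent to the Schr\"odinger Hamiltonian below that energy. On this sector the undeformed translations, rotations and boosts obey their symmetry relations for all times. Coulomb potentials and isolated many-particle systems are included, with adjusted thresholds. The hopping amplitudes can decay as $e^{-\omega(r)}$ if and only if $\int_1^\infty\omega(r)r^{-2}dr<\infty$.
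\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity describes space by discrete data, whereas the laws tested at low energy have continuous spacetime symmetries. A convenient model for the relation between the two is the polymer particle representation \cite{AFW}. It has no momentum operator, and its dynamics is built from displacements by multiples of a fundamental length $\mu_0$. Chiou \cite{Chiou} defined the finite Galileo transformations in this representation and tested them on the nearest-neighbor Hamiltonian. Translations were found to be exact symmetries. Angular momentum conservation and boost invariance were found to fail by relative amounts such as $k^2\mu_0^2$ at wave number $k$, and the boost had to be regularized.

Related work follows three directions. One can deform the symmetry to fit the minimal length, as has been done in one dimension \cite{AC,Bosso}. One can reduce the violation with improved kinetic terms and fitted correction operators \cite{Li}, or control the continuum limit with a power of the lattice spacing \cite{NT,CGJ}. Finally, one can seek exactness. This is the aim of perfect actions \cite{HN}, of band-limited lattice theories, whose couplings decay only as a power \cite{DWY,Grimmer,LKM}, and of the recent lattice fermion models with infinitely many modes per site \cite{SS}. Closest to our method are the low-momentum interactions of nuclear physics. A unitary transformation with a sharp momentum cutoff preserves the low-energy spectrum \cite{Okubo,EGM}, and a smooth-cutoff version preserves two-body scattering amplitudes up to regulator factors \cite{BFRS}. We know of no earlier construction for general potentials that combines one state per site, exact low-energy dynamics, undeformed symmetries and rapidly decaying couplings.

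We give such a construction and determine how local it can be. The transformations of \cite{Chiou} are kept and only the Hamiltonian is changed. Let $E_*=\pi^2\hbar^2/2m\mu_0^2$. For nonnegative potentials our results are as follows.
\begin{enumerate}
\item Below any $E<E_*$, the polymer dynamics is unitarily equivalent to the Schr\"odinger dynamics, and the Galileo symmetry relations hold with zero deviation. For an isolated system of $N$ particles and $E<E_*/2$, the Hamiltonian can be taken to be the same in every inertial frame.
\item Hopping amplitudes bounded by $Ce^{-\omega(r)}$ are compatible with exact boosts if and only if $\int_1^\infty\omega(r)r^{-2}dr<\infty$. Thus $e^{-r/(\log r)^{1+\eta}}$ is possible for every $\eta>0$, and $e^{-r/\log r}$ is not.
\item The threshold $E_*$ cannot be raised, and the potential term cannot in general stay diagonal in position.
\end{enumerate}
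For a free particle the existence statement follows directly from a theorem of Ingham \cite{Ingham}. The difficulty is the interaction, which gives low-energy states tails at arbitrarily high momenta. These tails must be removed isometrically and locally, with no spectral gap available. We do this by the closed formula (\ref{J}).

Section~\ref{outline} fixes the framework and Section~\ref{ham} constructs the Hamiltonian. Section~\ref{corr} identifies its low-energy sector, and Section~\ref{sym} derives the symmetries. Section~\ref{limits} proves the converse statements, and Section~\ref{concl} concludes.

\section{Outline of the Polymer Particle Description}\label{outline}

We consider $N$ particles of mass $m$ in three dimensions; $N=1$ is the case of \cite{Chiou}. Set $\hbar=m=\mu_0=1$ and $n=3N$, and write
\begin{equation}
x=(\vec x_1,\dots,\vec x_N)\in\mathbb R^n,\qquad p=-i\nabla,\qquad \vec X=\sum_j\vec x_j,\qquad \vec P=\sum_j\vec p_j .
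\end{equation}
The space ${\cal H}_{\rm Poly}$ has the orthonormal basis $\{|x\rangle\}_{x\in\mathbb R^n}$. It is the direct sum of the superselection sectors $\ell^2(\alpha)$, where $\alpha$ runs over the lattices $x_0+\mathbb Z^n$ with $x_0\in[0,1)^n$. A \emph{polymer operator} is a bounded operator that preserves each sector. Our Hamiltonians will be norm-convergent sums of functions of position times displacements by integer vectors, so they involve only the fundamental observables of \cite{AFW}.

As in \cite{AFW,Chiou}, low-energy states are elements of ${\rm Cyl}^\star$, represented by functions $\Psi$ on $\mathbb R^n$. The \emph{shadow} $\Psi^\alpha$ is the restriction of $\Psi$ to $\alpha$. A polymer operator acts on $\Psi$ shadow by shadow, provided that the shadows are square summable. A Euclidean motion $g$ and a boost act pointwise:
\begin{equation}\label{transf}
(\Omega_g\Psi)(x)=\Psi(g^{-1}x),\qquad
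(G(\vec v,t)\Psi)(x)=e^{i(\vec v\cdot\vec X-Nv^2t/2)}\,\Psi(\vec x_1-\vec vt,\dots,\vec x_N-\vec vt).
\end{equation}
These are the finite transformations of \cite{Chiou}, without regularization. The same formulas define unitary operators on ${\cal H}_{\rm Poly}$ and on $L^2(\mathbb R^n)$.

Let $\cB\subset L^2(\mathbb R^n)$ consist of the functions with Fourier support in $[-\pi,\pi]^n$. They are bounded and continuous. By the sampling theorem, $\Psi\mapsto\Psi^\alpha$ is unitary from $\cB$ onto $\ell^2(\alpha)$ for every $\alpha$. A bounded operator $A$ on $\cB$ therefore defines a polymer operator, denoted by the same letter, through $A\Psi^\alpha=(A\Psi)^\alpha$. Its matrix elements are
\begin{equation}\label{matrix}
\langle x|A|y\rangle=\langle\sigma_x,A\sigma_y\rangle\quad(x-y\in\mathbb Z^n),\qquad
\sigma_y(z)=\int_{[-\pi,\pi]^n}e^{ik\cdot(z-y)}\frac{dk}{(2\pi)^n}.
\end{equation}
An identity between elements of $\cB$ holds pointwise, and hence for every shadow.

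Let $T=p^2/2$, and fix $0<a\le1$ and $b\ge0$. A real, locally integrable potential $V$ is \emph{admissible} if its negative part is form bounded by $T$ with relative bound less than one, and the form sum $H=T+V$ satisfies
\begin{equation}\label{adm}
H+b\ge aT .
\end{equation}
Every locally integrable $V\ge0$ is admissible with $a=1$, $b=0$. Coulomb systems are admissible for any $a<1$ and suitable $b$. We write $\ind(\cdot)$ for spectral projections and put
\begin{equation}
\cL_E={\rm Ran}\,\ind(H\le E),\qquad \cB_K={\rm Ran}\,\ind(T\le K).
\end{equation}

A \emph{weight} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)/\log r\to\infty$. Weights are subadditive. In Sections~\ref{ham}--\ref{sym} we assume
\begin{equation}\label{ingham}
\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty ,
\end{equation}
and we fix an energy $E>-b$ and a speed $v_0>0$ such that
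\begin{equation}\label{threshold}
\sqrt{2(E+b)/a}+v_0<\pi .
\end{equation}
For $a=1$, $b=0$, any $E<E_*=\pi^2/2$ is allowed. Constants $C$ may depend on $N,a,b,E,v_0$ and $\omega$, but not on $V$.

\section{The Polymer Hamiltonian}\label{ham}

By (\ref{threshold}) we can choose $E<E_1<E_2<E_3$, $K_1<K_2=K$ and $\kappa$ such that
\begin{equation}\label{param}
(E_3+b)/a<K_1,\qquad \sqrt{2K}+v_0\le\kappa<\pi .
\end{equation}
In particular $E_3<K_1$.

\subsection{Cutoff Functions and the Kinetic Term}

Put $w=3\omega$. Let $\cC$ be the class of even, continuous, compactly supported functions $u$ on $\mathbb R$ whose Fourier transforms satisfy
\begin{equation}
\hat u(t)=O\big((1+t^2)^{-1}e^{-w(|t|)}\big).
\end{equation}
By subadditivity, this bound is preserved under products. It is also preserved under convolution with a bounded function of compact support.

Ingham's theorem \cite{Ingham} states the following. If $\vartheta(t)$ decreases to zero and $\int_1^\infty\vartheta(t)\,dt/t<\infty$, then every interval supports a nonzero continuous function with Fourier transform $O(e^{-|t|\vartheta(|t|)})$. (The same functions serve as filters in quasi-adiabatic continuation \cite{Hastings}.) Apply this with $t\vartheta(t)=2w(t)$, take the squared modulus, symmetrize and normalize. We obtain nonnegative functions in $\cC$ with unit integral and arbitrarily small support.

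Convolving these with indicators of symmetric intervals gives plateau functions in $\cC$. Convolving them with $s^2$ times such an indicator gives elements of $\cC$ equal to $s^2+{\rm const}$ on any prescribed bounded interval. Hence $\cC$ is closed under multiplication by $s^2$.

Call a function $F$ on $[-b,\infty)$ \emph{regular} if $F(\lambda)=u(\sqrt{\lambda+b})$ with $u\in\cC$. Regular functions form an algebra that is closed under multiplication by $\lambda$. For $-b<\lambda_1<\lambda_2$, fix a regular $F_{\lambda_1,\lambda_2}$ with values in $[0,1]$, equal to $1$ for $\lambda\le\lambda_1$ and to $0$ for $\lambda\ge\lambda_2$.

Choose $\rho\in\cC$ with $0\le\rho\le1$, equal to $1$ on $[-\kappa,\kappa]$ and supported in $(-\pi,\pi)$. The kinetic term is
\begin{equation}\label{kin}
\Tp=\sum_{i=1}^n\varepsilon(p_i),\qquad
\varepsilon(k)=\tfrac12\kappa^2+\tfrac12(k^2-\kappa^2)\rho(k)\quad(|k|\le\pi),
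\end{equation}
with $\varepsilon$ extended periodically. Its hopping amplitudes are the Fourier coefficients of $\varepsilon$, which are $O(e^{-w(r)})$ at distance $r$. We have $\Tp=T$ on the cube $|p_i|\le\kappa$, and $\Tp\ge\min(T,\kappa^2/2)$ on $\cB$.

\subsection{The Band-Limiting Map}\label{map}

We next map the low-energy states isometrically into $\cB_K$. On $L^2(\mathbb R^n)$ define
\begin{equation}\label{AB}
A=F_{K_1,K_2}(T),\qquad B=1-F_{E_2,E_3}(H),\qquad Q=A^2+B^2 .
\end{equation}

The operator $Q$ is invertible because no state has both low energy and high momentum. To see this, let $\Pi_1=\ind(H\le E_3)$ and $\Pi_2=\ind(T>K_1)$. For $\psi\in\cL_{E_3}$, (\ref{adm}) gives
\begin{equation}
K_1\|\Pi_2\psi\|^2\le\langle\psi,T\psi\rangle\le a^{-1}(E_3+b)\|\psi\|^2 .
\end{equation}
Thus $\|\Pi_2\Pi_1\|\le\theta:=\sqrt{(E_3+b)/(aK_1)}<1$. The operator $\Pi_1+\Pi_2$ has the same norm as the $2\times2$ operator matrix $(\Pi_i\Pi_j)$, and this norm is at most $1+\theta$. Therefore
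\begin{equation}\label{gap}
Q\ge(1-\Pi_2)+(1-\Pi_1)\ge1-\theta .
\end{equation}

Now set
\begin{equation}\label{J}
J=AZ,\qquad Z=\big(B+\sqrt{A^2+B^2}\big)^{-1}.
\end{equation}
By (\ref{gap}), $\|Z\|\le(1-\theta)^{-1/2}$. Expanding $(Z^{-1}-B)^2=A^2+B^2$ gives $A^2=Z^{-2}-Z^{-1}B-BZ^{-1}$. Multiplying by $Z$ on both sides, we find
\begin{equation}\label{riccati}
J^\dagger J=1-BZ-ZB .
\end{equation}
The last two terms have vanishing matrix elements between vectors of $\ker B$. Hence \emph{$J$ is an isometry on $\ker B\supset\cL_{E_2}$}. Its range lies in $\cB_K$ because of the factor $A$.\footnote{Partial isometries of this kind are familiar from the comparison of positive elements in $C^*$-algebras \cite{Rordam}. What matters here is that (\ref{J}) involves only powers of \emph{invertible} positive operators, which preserve locality.}

The map $J$ moves a state only by the size of its high-momentum tail. For $\psi\in\ker B$,
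\begin{equation}
(Z^{-1}-1)\psi=(\sqrt Q-1)\psi=(\sqrt Q+1)^{-1}(A^2-1)\psi .
\end{equation}
Since $J\psi-\psi=-AZ(Z^{-1}-1)\psi+(A-1)\psi$, it follows that
\begin{equation}\label{close}
\|J\psi-\psi\|\le\big(1+(1-\theta)^{-1/2}\big)\,\|\ind(T>K_1)\psi\|\qquad(\psi\in\ker B).
\end{equation}

\subsection{The Potential Term}

Define
\begin{equation}
f=F_{E,E_1},\qquad D(\lambda)=(\lambda-E_1)F_{E_1,E_2}(\lambda),\qquad d(\lambda)=\lambda-E_1-D(\lambda).
\end{equation}
The functions $f$ and $D$ are regular and vanish above $E_2$. Moreover $d\ge0$ and $fd=0$. With $Y=Jf(H)J^\dagger$, put
\begin{equation}\label{VP}
\Vp=JD(H)J^\dagger-D(T)-Yd(T)-d(T)Y+Yd(T)Y,\qquad \Hp=\Tp+\Vp .
\end{equation}
The ranges of $JD(H)$, $D(T)$ and $Y$ lie in $\cB_K$. So $\Vp$ is bounded and self-adjoint, maps into $\cB_K$, and vanishes on $\cB_K^\perp$. In particular it defines a polymer operator. In (\ref{VP}) we may replace $d$ by the regular function $dF_{K,K+1}$.

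The space $\cB_K$ reduces $\Hp$. On it $\Tp=T=E_1+D(T)+d(T)$, so
\begin{equation}\label{Heff}
\Hp=E_1+JD(H)J^\dagger+(1-Y)\,d(T)\,(1-Y)\qquad\text{on }\cB_K .
\end{equation}

If $V=0$, then (\ref{close}) shows that $J$ is the identity on $\cL_{E_2}$. Then $JD(T)J^\dagger=D(T)$ and $Y=f(T)$, and hence $\Vp=0$.

\subsection{Locality}\label{loc}

To obtain bounds that are uniform in $V$, we regard each operator $M$ on $L^2$ as a family indexed by the admissible potentials. The norm $\|M\|$ is then the supremum over the family. Say that $M$ has \emph{range} $r$ if, for every $\psi$,
\begin{enumerate}
\item[(i)] $M\psi$ and $M^\dagger\psi$ are supported within distance $r$ of the support of $\psi$;
\item[(ii)] they are unchanged when $V$ is replaced by an admissible potential that agrees with $V$ in that region.
\end{enumerate}
Ranges add under products. Call $M$ \emph{quasi-local} if
\begin{equation}\label{ql}
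M=\sum_{j\ge0}M_j,\qquad M_j\text{ has range }r_j,\qquad\sum_je^{w(r_j)}\|M_j\|<\infty .
\end{equation}
Sums, products and adjoints of quasi-local families are quasi-local.

\emph{Regular functions of $H$ and $T$ are quasi-local.} We use finite propagation speed, as in \cite{CGT}. For bounded $V$, the function $\phi(t)=\cos(t\sqrt{H+b})\psi$ solves
\begin{equation}
\phi(t)=\cos(t\sqrt T)\psi-\int_0^t\frac{\sin((t-s)\sqrt T)}{\sqrt T}\,(V+b)\,\phi(s)\,ds .
\end{equation}
The free wave propagators have speed $1/\sqrt2$. Each term of the convergent iteration series is therefore supported within distance $|t|$ of the support of $\psi$, and involves $V$ only there.

For general $V$, use the truncations $\max(\min(V,l),-k)$, and let first $k\to\infty$ and then $l\to\infty$. The truncated Hamiltonians have a common lower bound. By monotone convergence of forms, both limits hold in the strong resolvent sense, so the cosines converge strongly \cite[Thms.~S.14, S.16, VIII.20]{RS}. Properties (i) and (ii) pass to the limit. Thus $\cos(t\sqrt{H+b})$ has range $|t|$ and norm at most one. Finally, a regular $F$ satisfies
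\begin{equation}
F(H)=\frac1{2\pi}\int\hat u(t)\cos(t\sqrt{H+b})\,dt .
\end{equation}
Splitting the integral into the pieces $j\le|t|<j+1$ gives (\ref{ql}). The same argument applies to $F(T)$.

\emph{If $R$ is quasi-local and self-adjoint, with $0<\gamma\le R\le\gamma'$, then every real power $R^s$ is quasi-local.} We use the change of weight known from the theory of matrices with off-diagonal decay \cite{GL}. The family $M=1-R/\gamma'$ has $\|M\|<1$. By merging finitely many terms of (\ref{ql}) into $M_0$, we can arrange that
\begin{equation}
\|M_0\|+\sum_{j\ge1}e^{w(r_j)}\|M_j\|<1 .
\end{equation}
The function $w_\eta(r)=\min(\eta r,w(r))$ is concave and hence subadditive. For small $\eta>0$ we have $q:=\sum_{j\ge0}e^{w_\eta(r_j)}\|M_j\|<1$. Expanding $M^k$ gives a decomposition whose $w_\eta$-weighted sum is at most $q^k$. The binomial series for $(1-M)^s$ therefore has a finite $w_\eta$-weighted sum. By concavity and (\ref{ingham}), $w(r)/r\to0$. So $w-w_\eta$ is bounded, and the claim follows.

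Apply this first to $Q$ and then to $B+\sqrt Q$, using (\ref{gap}). It follows that $J$ is quasi-local, and hence so is $\Vp$.

It remains to pass to the lattice. The multiplier $\prod_i\rho(p_i)$ is the identity on $\cB_K$. For $\Vp$, we may therefore replace $\sigma_y$ in (\ref{matrix}) by
\begin{equation}
\varphi_y(z)=\prod_i\frac{\hat\rho(z_i-y_i)}{2\pi}.
\end{equation}
The part of $\varphi_y$ at distance at least $r/3$ from $y$ has norm at most $Ce^{-w(r/3)}\le Ce^{-\omega(r)}$. The terms of $\Vp$ with range at least $r/3$ have total norm obeying the same bound. Discard these parts of $\varphi_x$, $\varphi_y$ and $\Vp$. What remains of $\langle\varphi_x,\Vp\varphi_y\rangle$ vanishes when $|x-y|=r$. What remains of $\Vp\varphi_y$ depends on $V$ only within distance $r$ of $y$. We have proved:

\begin{result}\label{r1}
For every admissible $V$,
\begin{equation}\label{decay}
|\langle x|\Tp|y\rangle|+|\langle x|\Vp|y\rangle|\le Ce^{-\omega(|x-y|)} .
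\end{equation}
The kinetic term does not depend on $V$, and $\Vp=0$ if $V=0$. If two admissible potentials $V,V'$ agree within distance $r$ of $y$, then $\|(\Vp-\Vp')|y\rangle\|\le Ce^{-\omega(r)}$.
\end{result}

\section{Schr\"odinger Correspondence on the Shadow States}\label{corr}

We now show that $\cM:=J\cL_E$ is exactly the low-energy subspace of $\Hp$.

Let $\psi\in\cL_E$. Since $J$ is isometric on $\cL_{E_2}$, we have $F(H)J^\dagger J\psi=F(H)\psi$ for every bounded $F$ that vanishes above $E_2$. Hence $(1-Y)J\psi=0$, and (\ref{Heff}) gives
\begin{equation}\label{intertwine}
\Hp J\psi=E_1J\psi+JD(H)\psi=JH\psi .
\end{equation}
Thus $\cM$ reduces $\Hp$, and $\Hp\le E$ on it.

We must exclude other low-energy states. On $\cB\ominus\cB_K$ we have $\Hp=\Tp\ge K>E$. For $0\ne\Phi\in\cB_K\ominus\cM$, put $\phi=\ind(H\le E_2)J^\dagger\Phi$. Then $\phi\perp\cL_E$ and $\|\phi\|\le\|\Phi\|$. Since $d\ge0$, and $D(\lambda)>E-E_1$ for $\lambda>E$,
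\begin{equation}
\langle\Phi,\Hp\Phi\rangle\ge E_1\|\Phi\|^2+\langle\phi,D(H)\phi\rangle>E\|\Phi\|^2 .
\end{equation}
So on $\cB\ominus\cM$ the operator $\Hp$ has no spectrum below $E$ and no eigenvector at $E$. Together with (\ref{close}) and the sampling theorem, this proves:

\begin{result}\label{r2}
On every lattice $\alpha$, the map $\psi\mapsto(J\psi)^\alpha$ is unitary from $\cL_E$ onto the spectral subspace $\Hp\le E$ of $\ell^2(\alpha)$. For all $\psi\in\cL_E$ and all $t$,
\begin{equation}\label{exact}
e^{-it\Hp}J\psi=Je^{-itH}\psi,\qquad\|J\psi-\psi\|\le C\|\nabla\psi\| .
\end{equation}
\end{result}

In ordinary units the last bound is $C\mu_0\|\nabla\psi\|$. The polymer state is thus close to the Schr\"odinger wave function that it represents.

As an example, take $N=1$ and $V=-\zeta/|\vec x|$ with $0<\zeta<\pi/2$. The hydrogen ground-state bound $(1-a)T+V\ge-\zeta^2/(2(1-a))$ gives (\ref{adm}) with $a=1-\zeta/\pi$ and $b=\pi\zeta/2$. Every $E$ with $-b<E<\pi^2/2-\pi\zeta$ is then allowed, including $E=0$. Hence, \emph{if $\mu_0$ is less than $\pi/2$ Bohr radii, the negative spectrum of $\Hp$ on every lattice consists of the exact levels $-\zeta^2/2j^2$, with the exact degeneracies $j^2$}.

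\section{Galileo Symmetries and Their Consequences}\label{sym}

Three consequences of a continuous symmetry were distinguished in \cite{Chiou}: solutions are mapped to solutions, the generator can be diagonalized together with the Hamiltonian, and the generator is conserved. For rotations none of them holds exactly in general with the nearest-neighbor Hamiltonian. All three hold on $\cM$. The identities below concern low-energy elements of ${\rm Cyl}^\star$ and their shadows; they are not operator identities on all of ${\cal H}_{\rm Poly}$.

\subsection{Translational and Rotational Symmetry}

Let $g$ be an isometry of $\mathbb R^n$ that leaves $V$ invariant. On $L^2$, the operator $\Omega_g$ commutes with $T$ and $H$, and therefore with $J$. It also preserves $\cL_E$. Combining this with (\ref{exact}), we obtain:

\begin{result}\label{r3}
If $V$ is invariant under $g$, then $\Omega_g\cM=\cM$, and
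\begin{equation}
\Omega_g\,e^{-it\Hp}\Psi=e^{-it\Hp}\,\Omega_g\Psi\qquad(\Psi\in\cM,\ t\in\mathbb R).
\end{equation}
\end{result}

A one-parameter group of such symmetries is strongly continuous on $\cM$. Its generator is the restriction of the usual momentum or angular momentum, and it commutes with $\Hp$. Sampling transfers it to the low-energy subspace of each sector. This gives the other two consequences, with undeformed commutation relations. For instance, $L_z$ is exactly conserved for the axially symmetric oscillator of \cite{Chiou}. Permutations of particles are also isometries, so Bose and Fermi statistics are respected.

\subsection{Galileo Symmetry in an External Potential}

In \cite{Chiou} the two frames $F$ and $F'$ have the same kinetic term, while the potential in $F'$ is $V(\vec x-\vec vt)=GVG^\dagger$. We use the same rule:
\begin{equation}\label{frames}
H_F=\Tp+\Vp,\qquad H_{F'}(t)=\Tp+G(\vec v,t)\,\Vp\,G(\vec v,t)^\dagger .
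\end{equation}
Both are polymer operators. Let $U_F$ and $U_{F'}$ be their propagators.

Take $\Psi\in\cB_K$ and $|\vec v|\le v_0$. Put $\Psi(t)=e^{-it\Hp}\Psi\in\cB_K$ and $\Phi(t)=G(\vec v,t)\Psi(t)$. By (\ref{param}), $\Phi(t)$ has Fourier support in the cube $|p_i|\le\kappa$. Hence $\Tp=T$ on both $\Psi(t)$ and $\Phi(t)$. On $\cB_K$, (\ref{transf}) gives
\begin{equation}
i\partial_tG=G\big(\vec v\cdot\vec P+\tfrac12Nv^2\big),\qquad TG=G\big(T+\vec v\cdot\vec P+\tfrac12Nv^2\big).
\end{equation}
Therefore
\begin{equation}
i\dot\Phi=T\Phi+G\Vp\Psi(t)=H_{F'}(t)\Phi .
\end{equation}
This is an equation in $\cB$, so it holds in every $\ell^2(\alpha)$. Uniqueness of the solution there proves:

\begin{result}\label{r4}
For all $\Psi\in\cB_K\supset\cM$, all $|\vec v|\le v_0$ and all $t$,
\begin{equation}\label{boost}
G(\vec v,t)\,U_F(t,0)\Psi=U_{F'}(t,0)\,G(\vec v,0)\Psi .
\end{equation}
\end{result}

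This is the criterion for Galileo symmetry used in \cite{Chiou}, now satisfied without error.

\subsection{Galileo Symmetry of Isolated Systems}\label{isolated}

Let $N\ge2$, and let $V$ be invariant under common translations of the particles. No frame is now preferred, so we want a single Hamiltonian for all frames. In this subsection we replace (\ref{threshold}) by
\begin{equation}\label{threshold2}
(E+b)(1+1/a)<\pi^2/2 ,
\end{equation}
which reads $E<E_*/2$ for $V\ge0$.

Separate the center of mass:
\begin{equation}
T=T_{\rm cm}+T_{\rm rel},\qquad H=T_{\rm cm}+h,\qquad T_{\rm cm}=\vec P^2/2N .
\end{equation}
Testing (\ref{adm}) on states with $\vec P$ concentrated near zero gives $h+b\ge aT_{\rm rel}$. Define $J$ by (\ref{AB}) and (\ref{J}), with $T_{\rm rel}$ and $h$ in place of $T$ and $H$. The arguments of Sections~\ref{map} and \ref{loc} apply to this pair, with families indexed by translation-invariant potentials. Since $J$ acts only on relative coordinates, it commutes with $T_{\rm cm}$ and with every $G(\vec v,t)$.

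On $\cL_{E_2}$ we have $h\le E_2$ and $T_{\rm cm}\le E_2+b$. Hence $J$ maps $\cL_{E_2}$ isometrically into $\cB_K$, where now $K=K_2+E_2+b$. By (\ref{threshold2}), the parameters can be chosen so that $(E_3+b)/a<K_1<K_2$ and $\sqrt{2K}\le\kappa<\pi$.

Define $\Hp$ by (\ref{kin}) and (\ref{VP}), using the full $T$ and $H$. In those formulas $J$ acts only on $\cL_{E_2}$. The proofs of Results~\ref{r1} and \ref{r2} are therefore unchanged. So is the proof of Result~\ref{r3} for common translations, common rotations and permutations, which commute with $T_{\rm rel}$.

Suppose that $\Psi=J\psi$, with $\psi\in\cL_E$, and $G(\vec v,0)\Psi=JG(\vec v,0)\psi$ both lie in $\cM$. The space $\ker B$ is boost invariant and $J$ is injective on it, so $G(\vec v,0)\psi\in\cL_E$. By (\ref{exact}) and the Galileo invariance of $H$,
\begin{equation}
e^{-it\Hp}G(\vec v,0)\Psi=Je^{-itH}G(\vec v,0)\psi=JG(\vec v,t)e^{-itH}\psi=G(\vec v,t)e^{-it\Hp}\Psi .
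\end{equation}

\begin{result}\label{r5}
For an isolated system satisfying (\ref{threshold2}), there is a polymer Hamiltonian with the properties in Results~\ref{r1} and \ref{r2}. Common translations, and common rotations that preserve $V$, are exact symmetries on $\cM$. Equation (\ref{boost}) holds with $H_F=H_{F'}=\Hp$ whenever the state has energy at most $E$ in both frames.
\end{result}

If $\psi\in\cL_{E'}$ with $E'<E$, all sufficiently small boosts qualify. Indeed, a boost changes $H$ by the commuting operator $\vec v\cdot\vec P+Nv^2/2$, and $\vec P$ is bounded on $\cL_{E'}$.

\subsection{Finite Hopping Range}

Carry out either construction with the weight $2\omega$, and delete all matrix elements of $\Tp$ and $\Vp$ with $|x-y|>r$. Call the result $H^{(r)}$. By (\ref{decay}) and the Schur test, $\|H^{(r)}-\Hp\|\le Ce^{-\omega(r)}$. Duhamel's formula then gives, on every lattice,
\begin{equation}
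\big\|\big(e^{-itH^{(r)}}J\psi-Je^{-itH}\psi\big)^\alpha\big\|\le C|t|\,e^{-\omega(r)}\|\psi\|\qquad(\psi\in\cL_E).
\end{equation}
The mean square of the shadow norms over $x_0\in[0,1)^n$ is the squared $L^2$ norm, which the transformations (\ref{transf}) preserve. In this norm, the symmetry relations above therefore hold for the truncated Hamiltonians up to $C|t|e^{-\omega(r)}\|\Psi\|$. For example, the deviations can be made $O(|t|e^{-r/\log^2r})$, uniformly over all admissible potentials.

\section{The Limits of Exact Symmetry}\label{limits}

Differentiating (\ref{boost}) at $t=0$ gives the \emph{boost law}
\begin{equation}\label{law}
G(\vec v,0)^\dagger\,W\,G(\vec v,0)\Psi=\big(W+\vec v\cdot\vec P+\tfrac12Nv^2\big)\Psi .
\end{equation}
Here $W$ is the kinetic term in the setting of (\ref{frames}), and the full Hamiltonian for an isolated system. Since $G(\vec v,0)$ multiplies by a phase, (\ref{law}) makes sense on a single lattice. In this section, $\vec P\Psi$ in (\ref{law}) may be any triple of square-summable vectors.

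\subsection{Decay of the Hopping Amplitudes}

Let $\omega$ be a weight for which (\ref{ingham}) fails. Let $W$ be any self-adjoint operator on $\ell^2(\alpha)$ with $|\langle x|W|y\rangle|\le Ce^{-\omega(|x-y|)}$. Suppose that a unit vector $\Psi$ satisfies (\ref{law}) for all small $\vec v=s\vec e$, where $\vec e$ is a fixed unit vector. Grouping terms by $z=x-y$, we write
\begin{equation}
\mathcal E(s):=\langle G(s\vec e,0)\Psi,\,WG(s\vec e,0)\Psi\rangle=\sum_{z\in\mathbb Z^n}c_z\,e^{-is\ell(z)},\qquad \ell(z)=\vec e\cdot\sum_j\vec z_j .
\end{equation}
The Cauchy--Schwarz inequality gives $|c_z|\le Ce^{-\omega(|z|)}$ and $|\ell(z)|\le\sqrt N|z|$. By (\ref{law}), $\mathcal E''=N$ near zero. So $\mathcal E'''$ vanishes on an interval. It is the Fourier transform of the finite measure $\nu=\sum_zc_z(-i\ell(z))^3\delta_{\ell(z)}$, which satisfies
\begin{equation}
|\nu|([r,\infty))\le C'e^{-\omega(r/\sqrt N)/2}.
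\end{equation}

Levinson's theorem \cite[Ch.~VII]{Koosis} states that a finite complex measure with
\begin{equation}
\int_1^\infty r^{-2}\log|\nu|([r,\infty))\,dr=-\infty
\end{equation}
is zero if its Fourier transform vanishes on an interval. Hence $\mathcal E'''\equiv0$, and $\mathcal E''=N$ everywhere. This is impossible because $\mathcal E$ is bounded.

\subsection{The Energy Threshold}

Let $N=1$, $V=0$ and $E>\pi^2/2$. Results~\ref{r2} and \ref{r3} at this energy would give an isometry from $\cL_E$ into $\ell^2(\mathbb Z^3)$ that intertwines the lattice translations. We show that there is none.

Choose a small ball $O$ about $(\pi,0,0)$ such that both $O$ and $O-(2\pi,0,0)$ lie in $\{k^2/2\le E\}$. Let $\psi_1,\psi_2\in\cL_E$ have the indicators of these two balls as Fourier transforms. Let $u_1,u_2$ be the Fourier transforms on the torus of their images. The matrix elements of all lattice translations between $\psi_i$ and $\psi_j$ are preserved, and they determine the Fourier coefficients of $\bar u_iu_j$. It follows that $|u_1|^2=|u_2|^2>0$ almost everywhere on $O$, while $\bar u_1u_2=0$. This is a contradiction.

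\subsection{Diagonal Potentials}

Let $N=1$, and let $W$ be multiplication in momentum space by any real periodic $C^2$ function $W(k)$. Consider the Hamiltonian $W+V(\vec x)$ with a diagonal, exponentially decaying potential. Suppose that $\Psi$ and $(W+V)\Psi$ both satisfy (\ref{law}) for all small $\vec v$, as they would in an invariant sector with exact boosts.

Add the laws for $\pm\vec v$, divide by $v^2$, and let $\vec v\to0$ along the first axis. This gives $(\partial_1^2W-1)\hat\Psi=0$. Since $\partial_1^2W$ has mean zero, it differs from $1$ on a nonempty open set, and $\hat\Psi$ vanishes there. The same holds for the transforms of $W\Psi$ and $(W+V)\Psi$, and therefore for that of $V\Psi$. The last transform is real analytic, so $V\Psi=0$.

The three arguments prove:

\begin{result}\label{r6}
(a) If $\int_1^\infty\omega(r)r^{-2}dr=\infty$ and the matrix elements of $W$ are $O(e^{-\omega(|x-y|)})$, then no nonzero state satisfies the boost law for all small velocities. This includes every $W$ with finite-range or exponentially decaying hopping.

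(b) The threshold $E_*$ in Results~\ref{r2} and \ref{r3} cannot be raised, even for a free particle.

(c) For one particle with a $C^2$ dispersion relation and an exponentially decaying diagonal potential, an invariant sector obeying the boost law contains only states annihilated by the potential.
\end{result}

\section{Conclusion}\label{concl}

The low-energy violations of Galileo symmetry found in \cite{Chiou} come from the choice of Hamiltonian and are not forced by the polymer representation. With the Hamiltonian (\ref{VP}), the low-energy dynamics is exactly that of Schr\"odinger theory, even for singular potentials, and the original transformations satisfy their symmetry relations exactly. The boost needs no regularization, so in this model a moving observer need not see discrete time.

The cost is a limited nonlocality, and Results~\ref{r1} and \ref{r4}--\ref{r6} determine it. Exact boost symmetry is possible with hopping bounded by $Ce^{-\omega(r)}$ precisely when (\ref{ingham}) holds.

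Two points remain open. We do not know whether the factor $1/2$ in the threshold for isolated systems is necessary. Also, for several particles our locality is locality in configuration space, and we have not decomposed $\Vp$ into connected few-body terms. Such a decomposition would be needed to extend the construction to polymer field theory.

\end{document}
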